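\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{refthm}{Theorem}
\renewcommand{\therefthm}{\Alph{refthm}}
\newtheorem*{ryabykhthm}{Ryabykh's Theorem}

\numberwithin{equation}{section}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Rp}{Re}

\begin{document}

\title[Ferguson's Extension of Ryabykh's Theorem]{An Elementary Proof of
Ferguson's Extension of Ryabykh's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the extremal function in the Bergman space $A^p$ for a kernel
$k\in A^q$, where $1/p+1/q=1$, and let $q\le q_1<\infty$. Ferguson proved,
first for even $p$, that $F\in H^{(p-1)q_1}$ exactly when $k\in H^{q_1}$,
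with norm estimates in both directions. We give a short proof, valid for
$1<p<\infty$. It uses no square functions, no maximal functions and no
approximating extremal problems, and it does not assume Ryabykh's theorem.
\end{abstract}

\maketitle

Let $\sigma$ be area measure on the unit disc $\D$, scaled to have mass one.
The Bergman space $A^p$ consists of the analytic functions in $L^p(\sigma)$.
If $1<p<\infty$ and $q=p/(p-1)$, every nonzero \emph{kernel} $k\in A^q$
defines a nonzero functional
\[
\phi(f)=\int_\D f\conj{k}\,d\sigma
\]
on $A^p$. Exactly one $F\in A^p$ satisfies $\|F\|_{A^p}=1$ and
$\phi(F)=\|\phi\|$, and it is called the \emph{extremal function} for $k$.

Ryabykh \cite{Ryabykh} showed that $F$ lies in the Hardy space $H^p$ whenever
$k\in H^q$. For even $p$ and $q\le q_1<\infty$, Ferguson
\cite[Theorem 4.4]{F11} proved that $F\in H^{(p-1)q_1}$ if and only if
$k\in H^{q_1}$, and that $\|F\|_{H^{(p-1)q_1}}^{p-1}$ is comparable to
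$\|k\|_{H^{q_1}}/\|k\|_{A^q}$. His proof starts from Ryabykh's theorem and
uses both Littlewood-Paley inequalities and the Hardy-Littlewood maximal
theorem. It treats polynomial kernels first, showing that their extremal
functions are bounded, and reaches general kernels through the continuous
dependence of $F$ on $k$. Ferguson later removed the restriction on $p$. One
implication \cite{F17} needs, in addition, regularity results of Khavinson and
Stessin \cite{KS} that come from partial differential equations. The other
\cite{F19} rests on Calder\'on's area function theorem \cite{Calderon}.

We prove the full result, stated below as Theorem \ref{main}, with none of
these tools. The deepest fact about Hardy spaces that we use is the M.~Riesz
projection theorem, which the earlier proofs also need. There are three
simplifications:
\begin{itemize}
\item Ryabykh's theorem is obtained in a few lines by comparing $F$ with one
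of its dilations.
\item Littlewood-Paley theory and maximal functions are replaced by one outer
function, the product rule, and Parseval's identity.
\item The kernel is never approximated. We work with $F$ itself, and raise its
exponent from $p$ to $(p-1)q_1$ by repeating a single inequality.
\end{itemize}

We keep from \cite{F11} the plan of testing $|F|^p$ and $k$ against analytic
polynomials on the circle, and our Theorem \ref{identity} is a form of
Theorem 2.1 there. The integration by parts against $1-|z|^2$ in Theorem
\ref{converse} is the one used in \cite{F19}. The proof of Ryabykh's theorem
in \cite{F09} applies the infinitesimal form of a dilation to extremal
polynomials; a finite dilation makes those polynomials unnecessary. Apart from
its constant, Lemma \ref{key} is a standard consequence of the area function
and maximal theorems, so only its proof is of interest here. That proof joins
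two classical devices: passing to $H^2$ through powers of a zero-free
function, and moving a derivative by the product rule, as is done in
elementary versions of Wolff's proof of the corona theorem (see
\cite{Gamelin}).

Sections \ref{prelim}--\ref{lemmaproof} give the whole proof for real
$p\ge2$, and so for every exponent considered in \cite{F11}. Section
\ref{smallp} makes the two changes needed when $1<p<2$.

\section{Preliminaries and Ryabykh's Theorem}\label{prelim}

Let $m$ be normalized arc length on the unit circle $\T$, and put
\[
d\mu=(1-|z|^2)\,d\sigma .
\]
We write $r'$ for the exponent conjugate to $r$, and $\partial$, $\dbar$ for
$\partial/\partial z$, $\partial/\partial\conj z$. Polynomials are always
analytic. The Taylor coefficients of $F$ and $k$ are $a_n$ and $c_n$, so that
$\phi(z^n)=\conj{c_n}/(n+1)$.

We use the following facts from the first three chapters of \cite{Duren}. The
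integral means $M_r(f,\rho)$ of an analytic function increase with $\rho$, and
hence $\|f\|_{A^r}\le\|f\|_{H^r}$. For $r<\infty$ the polynomials are dense in
$H^r$, and $f(\rho\zeta)\to f(\zeta)$ in $L^r(\T)$ when $f\in H^r$. A Hardy
space function with boundary values in $L^r$ belongs to $H^r$. If $W\ge0$ is
in $L^2(\T)$ and $\log W\in L^1(\T)$, there is a zero-free \emph{outer
function} $w\in H^2$ such that $|w|=W$ on $\T$ and $\log|w|$ is the Poisson
integral of $\log W$. For nonzero $f\in H^r$, the function $\log|f|$ is
integrable on $\T$ and is dominated in $\D$ by its Poisson integral. Therefore
\begin{equation}\label{outer}
|f|^r\le |w|^2 \text{ a.e.\ on } \T \quad\text{implies}\quad
|f|^r\le |w|^2 \text{ in } \D .
\end{equation}

Multiplying $k$ by a positive number changes neither $F$ nor
$\|k\|_{H^{q_1}}/\|k\|_{A^q}$. So, except in the statement of Theorem
\ref{main}, \emph{we assume that $\|\phi\|=1$}. The duality of $A^p$ and $A^q$
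(see \cite[Chapter 2]{DS}) then gives
\begin{equation}\label{normal}
1\le\|k\|_{A^q}\le C_p,
\end{equation}
where $C_p$ depends only on $p$. Throughout the paper we set
\[
G=|F|^{p-2}\conj F,
\]
with $G=0$ at the zeros of $F$. The usual first order condition for an
extremum (see \cite[p.~55]{Shapiro}) reads as follows.

\begin{refthm}\label{EL}
For all $f\in A^p$ we have $\int_\D fG\,d\sigma=\phi(f)$.
\end{refthm}

Indeed, $\|F+tf\|_{A^p}-\Rp\phi(F+tf)$ is nonnegative and vanishes at $t=0$,
so its derivatives in the real and imaginary directions vanish there.

\begin{refthm}[M. Riesz; see {\cite[Chapter 4]{Duren}}]\label{riesz}
For $1<r<\infty$, the Szeg\H{o} projection $Su=\sum_{n\ge0}\widehat u(n)z^n$
is bounded from $L^r(\T)$ to $H^r$. Its norm $B_r$ stays bounded as $r$ ranges
over a compact subset of $(1,\infty)$.
\end{refthm}

We apply this in dual form. Suppose that $g=\sum g_nz^n$ and that
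$|\sum h_n\conj{g_n}|\le M\|h\|_{H^{r'}}$ for all polynomials
$h=\sum h_nz^n$. By the Hahn-Banach theorem, $g$ is the Szeg\H{o} projection
of a function of $L^r$ norm at most $M$. Thus
\begin{equation}\label{dual1}
\|g\|_{H^r}\le B_rM .
\end{equation}
If $u\in L^1(\T)$ is real and $|\int_\T hu\,dm|\le M\|h\|_{H^{r'}}$ for all
polynomials $h$, we may take $g=Su$. Since $u=2\Rp g-g(0)$, we get
\begin{equation}\label{dual2}
\|u\|_{L^r}\le 3B_rM .
\end{equation}

We need two forms of Green's theorem. For $v\in C^1(\D)$, $u\in C^2(\D)$ and
$0<\rho<1$,
\begin{align}
\int_{\rho\D}zv\,d\sigma
 &=\int_{\rho\D}(\rho^2-|z|^2)\,\dbar v\,d\sigma,\label{green1}\\
\rho^2\int_\T u(\rho\zeta)\,dm(\zeta)
 &=\int_{\rho\D}u\,d\sigma
  +\int_{\rho\D}(\rho^2-|z|^2)\,\dbar\partial u\,d\sigma.\label{green2}
\end{align}
The first is an integration by parts with no boundary term. For the second,
write the left side as $\int_{\rho\D}\partial(zu)\,d\sigma$ and use the first
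with $v=\partial u$. When $p\ge2$, the function $|F|^p$ is $C^2$ and $G$ is
$C^1$, and
\begin{equation}\label{derivs}
\partial|F|^p=\frac p2F'G,\qquad \dbar G=\frac p2|F|^{p-2}\conj{F'}.
\end{equation}

All our estimates of derivatives come from one lemma, which is proved in
Section \ref{lemmaproof}.

\begin{lemma}\label{key}
Let $1<r_1,r_2,r_3<\infty$ and $t\ge0$ satisfy $1/r_1+1/r_2+t/r_3=1$. If
$f_j\in H^{r_j}$ for $j=1,2,3$, then
\[
\int_\D|f_1'|\,|f_2'|\,|f_3|^t\,d\mu
\le12\,\|f_1\|_{H^{r_1}}\|f_2\|_{H^{r_2}}\|f_3\|_{H^{r_3}}^t .
\]
\end{lemma}

In particular, for $p\ge2$ the choice $f_2=f_3=F$ and $t=p-2$ gives
\begin{equation}\label{Gbound}
\int_\D|f'|\,|\dbar G|\,d\mu
\le6p\,\|f\|_{H^{r'}}\|F\|_{H^{(p-1)r}}^{p-1},\qquad 1<r<\infty .
\end{equation}

We end this section with the dilation argument, which needs nothing but
H\"older's inequality and the growth of integral means.

\begin{ryabykhthm}
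Let $1<p<\infty$. If $k\in H^q$, then $F\in H^p$ and
$\|F\|_{H^p}^{p-1}\le p\|k\|_{H^q}$.
\end{ryabykhthm}

\begin{proof}
Fix $0<\rho<1$. Put $\delta=\int_{\D\setminus\rho\D}|F|^p\,d\sigma>0$ and
$g(z)=\rho^2F(\rho^2z)$. Then
\[
\phi(g)=\sum_{n=0}^\infty\frac{\rho^{2n+2}}{n+1}\,a_n\conj{c_n}
=\int_{\rho\D}F\conj k\,d\sigma ,
\]
and since integral means increase,
\[
\|g\|_{A^p}^p\le\rho^2\int_\D|F(\rho z)|^p\,d\sigma=1-\delta .
\]
Hence $\Rp\phi(g)\le(1-\delta)^{1/p}\le1-\delta/p$. As $\phi(F)=1$, it follows
that
\[
\frac\delta p\le\Rp\int_{\D\setminus\rho\D}F\conj k\,d\sigma
\le\delta^{1/p}(1-\rho^2)^{1/q}\|k\|_{H^q}.
\]
Therefore $M_p(F,\rho)^p\le\delta/(1-\rho^2)\le(p\|k\|_{H^q})^q$ for every
$\rho$.
\end{proof}

\section{A Boundary Identity for $|F|^p$}\label{sec:identity}

We first differentiate the extremal condition. Suppose that $F\in H^p$. Then
$\dbar G\in L^1(\mu)$, by \eqref{Gbound} with $f=z$ and $r=q$. Take $v=gG$ in
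\eqref{green1} and let $\rho\to1$. Dominated convergence and Theorem \ref{EL}
give
\begin{equation}\label{diffG}
\phi(zg)=\int_\D g\,\dbar G\,d\mu\qquad\text{for every polynomial } g .
\end{equation}
If $k\in H^q$, then $k'\in L^1(\mu)$ by Lemma \ref{key} with $f_1=z$, $f_2=k$
and $t=0$. The choice $v=g\conj k$ now gives
\begin{equation}\label{diffk}
\phi(zg)=\int_\D g\,\conj{k'}\,d\mu\qquad\text{for every polynomial } g .
\end{equation}

\begin{theorem}\label{identity}
If $k\in H^q$ and $h$ is a polynomial, then
\[
\int_\T h|F|^p\,dm=\int_\D hF\conj k\,d\sigma
+\int_\D\Bigl(h'F+\frac p2hF'\Bigr)\conj{k'}\,d\mu .
\]
\end{theorem}

\begin{proof}
We have shown that $F\in H^p$. For $f\in H^p$, put
\[
Lf=h'f+\frac p2hf'=(hf)'+\Bigl(\frac p2-1\Bigr)hf' .
\]
Since $h$ is bounded, \eqref{Gbound} with $r=q$ and Lemma \ref{key} with $t=0$
show that the integrals
\[
\int_\D(Lf)\,\dbar G\,d\mu\qquad\text{and}\qquad
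\int_\D(Lf)\,\conj{k'}\,d\mu
\]
converge absolutely and define bounded functionals of $f\in H^p$. By
\eqref{diffG} and \eqref{diffk} they agree on polynomials. So they agree at
$f=F$.

Now let $u=h|F|^p=hFG$. By \eqref{derivs} we have $\partial u=(LF)G$, and
hence $\dbar\partial u=(LF)\,\dbar G\in L^1(\mu)$. Letting $\rho\to1$ in
\eqref{green2}, we obtain
\[
\int_\T h|F|^p\,dm=\int_\D hFG\,d\sigma+\int_\D(LF)\,\dbar G\,d\mu .
\]
Theorem \ref{EL} replaces $G$ by $\conj k$ in the first term, and the
preceding paragraph replaces $\dbar G$ by $\conj{k'}$ in the second.
\end{proof}

\section{Comparing the Kernel with the Extremal Function}\label{sec:main}

In this section $q\le q_1<\infty$ and $p_1=(p-1)q_1$. Thus $p_1\ge p$ and
$1/p_1+1/q_1=p/p_1$.

\begin{theorem}\label{forward}
If $k\in H^{q_1}$, then $F\in H^{p_1}$ and
$\|F\|_{H^{p_1}}^{p-1}\le C\|k\|_{H^{q_1}}$, with $C$ depending only on $p$
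and $q_1$.
\end{theorem}

\begin{proof}
By Ryabykh's theorem we know that $F\in H^p$, and we may suppose that $q_1>q$.
Assume that $F\in H^s$ for some $s$ with $p\le s<\infty$, and define
$r\in(1,\infty)$ by $1/r=1/s+1/q_1$. On the right side of Theorem
\ref{identity}, estimate the first integral by H\"older's inequality, and each
part of the second by Lemma \ref{key} with $t=1$. This gives
\[
\Bigl|\int_\T h|F|^p\,dm\Bigr|
\le(13+6p)\,\|h\|_{H^{r'}}\|F\|_{H^s}\|k\|_{H^{q_1}}
\]
for all polynomials $h$. By \eqref{dual2}, $F\in H^{pr}$ and
\begin{equation}\label{step}
\|F\|_{H^{pr}}^p\le3(13+6p)B_r\,\|F\|_{H^s}\|k\|_{H^{q_1}} .
\end{equation}

To repeat this step, define $s_n$ for $n\ge0$ by
\[
\frac1{s_n}=\frac1{p_1}+\frac1{p^n}\Bigl(\frac1p-\frac1{p_1}\Bigr).
\]
These exponents increase strictly from $s_0=p$ to the limit $p_1$, and
$1/s_n+1/q_1=p/s_{n+1}$. So $s=s_n$ corresponds to $pr=s_{n+1}$, and by
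induction $F$ belongs to every $H^{s_n}$. The values of $r$ that occur lie in
the compact interval $[s_1/p,\,p_1/p]\subset(1,\infty)$. Hence the constants
in \eqref{step} have a common bound $C$ that depends only on $p$ and $q_1$.
Since $\|F\|_{H^{s_n}}\le\|F\|_{H^{s_{n+1}}}<\infty$, we conclude that
\[
\|F\|_{H^{s_{n+1}}}^{p-1}\le C\|k\|_{H^{q_1}}
\]
for all $n$. Fatou's lemma finishes the proof.
\end{proof}

The opposite implication comes directly from \eqref{diffG}.

\begin{theorem}\label{converse}
If $F\in H^{p_1}$, then $k\in H^{q_1}$ and
$\|k\|_{H^{q_1}}\le C\|F\|_{H^{p_1}}^{p-1}$, with $C$ depending only on $p$
and $q_1$.
\end{theorem}

\begin{proof}
Let $h=\sum h_nz^n$ be a polynomial. By Theorem \ref{EL} and \eqref{diffG},
\[
\sum h_n\conj{c_n}=\phi(h+zh')
=\int_\D hG\,d\sigma+\int_\D h'\,\dbar G\,d\mu .
\]
By H\"older's inequality and \eqref{Gbound}, the right side has modulus at
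most $(1+6p)\|h\|_{H^{q_1'}}\|F\|_{H^{p_1}}^{p-1}$. Now apply \eqref{dual1}.
\end{proof}

Combining these two theorems with \eqref{normal}, and dropping the
normalization of $k$, we arrive at Ferguson's theorem. (For $p<2$, see Section
\ref{smallp}.)

\begin{theorem}\label{main}
Let $1<p<\infty$ and $q=p/(p-1)$, and let $F\in A^p$ be extremal for a nonzero
kernel $k\in A^q$. Let $q\le q_1<\infty$ and $p_1=(p-1)q_1$. The conditions
$F\in H^{p_1}$ and $k\in H^{q_1}$ are equivalent, and
\[
C_1\left(\frac{\|k\|_{H^{q_1}}}{\|k\|_{A^q}}\right)^{1/(p-1)}
\le\|F\|_{H^{p_1}}\le
C_2\left(\frac{\|k\|_{H^{q_1}}}{\|k\|_{A^q}}\right)^{1/(p-1)}
\]
for positive constants $C_1$, $C_2$ determined by $p$ and $p_1$.
\end{theorem}

We did not need the boundedness criterion \cite[Corollary 3.3]{F11}, but
Ferguson's argument recovers it from Theorem \ref{identity}. Let $p\ge2$ and
$c_n=O(n^{-\alpha})$ with $\alpha>3/2$. Then $k\in H^2\subset H^q$, so
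$F\in H^p\subset H^2$. Taking $h=z^j$ and using the Cauchy-Schwarz inequality,
we find that
\[
\int_\T z^j|F|^p\,dm
=\sum_{n=0}^\infty\frac{j+1+pn/2}{j+1+n}\,a_n\conj{c_{n+j}}
=O(j^{1/2-\alpha}).
\]
The real function $|F|^p$ thus has summable Fourier coefficients, and
$F\in H^\infty$.

\section{Proof of the Lemma}\label{lemmaproof}

For $g=\sum g_nz^n\in H^2$, Parseval's identity gives
\begin{equation}\label{parseval}
\int_\D|g'|^2\,d\mu=\sum_{n=1}^\infty\frac n{n+1}|g_n|^2\le\|g\|_{H^2}^2 .
\end{equation}
We reduce the lemma to this inequality by means of a common majorant for the
three functions.

\begin{proof}[{\bf Proof of Lemma \ref{key}}]
By homogeneity we may assume that $\|f_j\|_{H^{r_j}}=1$ for each $j$. Let $w$
be an outer function with
\[
|w|^2=|f_1|^{r_1}+|f_2|^{r_2}+|f_3|^{r_3}\quad\text{on }\T .
\]
Then $\|w\|_{H^2}=\sqrt3$, and $|f_j|\le|w|^{2/r_j}$ in $\D$ by
\eqref{outer}.

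For $j=1,2$, the analytic function $g_j=f_jw^{1-2/r_j}$ satisfies
$|g_j|\le|w|$. By the product rule,
\[
f_j'w^{1-2/r_j}=g_j'-\Bigl(1-\frac2{r_j}\Bigr)f_jw^{-2/r_j}\,w' .
\]
The factor multiplying $w'$ has modulus at most one, so \eqref{parseval} gives
\begin{equation}\label{half}
\bigl\|f_j'w^{1-2/r_j}\bigr\|_{L^2(\mu)}
\le\|g_j\|_{H^2}+\|w\|_{H^2}\le2\|w\|_{H^2}.
\end{equation}
Finally, $|f_3|^t\le|w|^{2t/r_3}=|w|^{1-2/r_1}|w|^{1-2/r_2}$. By the
Cauchy-Schwarz inequality and \eqref{half}, the integral in the lemma is at
most $4\|w\|_{H^2}^2=12$.
\end{proof}

This completes the proof of Theorem \ref{main} for $p\ge2$.

\section{The Case $1<p<2$}\label{smallp}

The proof of Theorem \ref{main} used the assumption $p\ge2$ for two purposes
only: to have enough smoothness for Green's theorem, and to deduce
\eqref{Gbound}. We now settle both points for $1<p<2$.

Let $f\not\equiv0$ be analytic and let $0<\beta<2$. Near a zero $z_0$ of $f$,
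both $|f|^{\beta-1}|f'|$ and $|f|^{\beta-2}|f'|^2$ are
$O(|z-z_0|^{\beta-2})$, so they are locally integrable. It follows that, for a
polynomial $h$, formula \eqref{green1} holds with $v=hG$ and formula
\eqref{green2} holds with $u=h|f|^\beta$. To see this, apply the formulas to
$h(|F|^2+\varepsilon)^{p/2-1}\conj F$ and $h(|f|^2+\varepsilon)^{\beta/2}$,
and let $\varepsilon\to0$. The derivatives that occur are dominated by
constant multiples of $|F|^{p-2}|F'|$ and of
$|f|^{\beta-1}|f'|+|f|^{\beta-2}|f'|^2$, respectively.

Next we prove \eqref{Gbound} with $4p/(p-1)$ in place of $6p$, a change that
affects only the constants in Section \ref{sec:main}. Put $\tau=p-1$. The
inequality is homogeneous and does not depend on $F$ being extremal, so we may
assume that $\|f\|_{H^{r'}}=\|F\|_{H^{\tau r}}=1$. Let $w$ be outer with
$|w|^2=|f|^{r'}+|F|^{\tau r}$ on $\T$, and let $g=Fw^{(1-2/r)/\tau}$. Then
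$|g|^\tau\le|w|$ by \eqref{outer}. Multiplying the identity
$\tau F'/F=\tau g'/g-(1-2/r)w'/w$ by $|g|^\tau$, we get
\[
\tau|F|^{\tau-1}|F'|\,|w|^{1-2/r}\le\tau|g|^{\tau-1}|g'|+|w'|
\]
away from the zeros of $F$. The square of the first term on the right is
$\dbar\partial|g|^{2\tau}$. By \eqref{green2} with $u=|g|^{2\tau}\le|w|^2$ and
monotone convergence, that term has $L^2(\mu)$ norm at most $\|w\|_{H^2}$. So
the left side has $L^2(\mu)$ norm at most $2\|w\|_{H^2}$. The same is true of
$f'w^{1-2/r'}$, by the proof of \eqref{half}. The two powers of $w$ cancel,
and the Cauchy-Schwarz inequality gives
\[
(p-1)\int_\D|f'|\,|F|^{p-2}|F'|\,d\mu\le4\|w\|_{H^2}^2=8 .
\]
Since \eqref{derivs} holds away from the zeros of $F$, this is the required
inequality. Theorem \ref{main} is now proved for all $1<p<\infty$.

\end{document}
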